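\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{nonexample}[subsection]{Non-example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\REnd}{\opname{REnd}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\Rep}{\opname{Rep}}
\newcommand{\Inj}{\opname{Inj}}
\newcommand{\susp}{\opname{susp}}
\newcommand{\cosusp}{\opname{cosusp}}
\newcommand{\colim}{\opname{colim}}
\newcommand{\per}{\opname{per}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ch}{{\mathcal H}}
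\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}
\title[Weight structures and simple dg modules without semi-simplicity]
{Weight structures and simple dg modules\\ without semi-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compactly generated triangulated category, we establish a bijection between the weight structures whose two halves are stable under products and coproducts and the $t$-structures on the compact objects whose heart is noetherian. This gives a necessary and sufficient condition for the homology defined by an arbitrary set of compact generators to describe a weight structure. Keller and Nicol\'as obtained such a weight structure for positive generators with a semi-simple module category. We also find the exact range of their theorem on simple dg modules. A non zero module over an algebra $R$ over a field lifts uniquely to every positive dg algebra with zeroth homology $R$ if and only if $R$ is von Neumann regular and the module is injective. If $R$ is not regular, there are such dg algebras all of whose non zero dg modules have homology of dimension larger than any given cardinal.
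\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A set $\cs$ of compact generators of a triangulated category $\ct$ endows each object $X$ with homology modules $H^pX=\Hom(?,\Sigma^pX)|_{\cs}$, and one would like to cut $X$ into pieces according to the degrees in which these modules lie. If the generators have no extensions in positive degrees, a $t$-structure does this. Keller and Nicol\'as \cite{KN}, building on Dwyer--Greenlees--Iyengar \cite{DGI}, treated the opposite situation. They assume that there are no extensions in negative degrees and that $\Mod\cs$ is semi-simple, and they reach three conclusions. The objects with homology in degrees $>0$ and those with homology in degrees $\leq 0$ form a weight structure. The truncation triangles can be chosen so as to truncate the homology. For a dg algebra, each simple module over the homology lifts uniquely to a dg module. Semi-simplicity is a severe restriction: the derived endomorphism algebra of any module has its homology in degrees $\geq 0$, but it can have any ring in degree $0$. In this paper, we determine how far each of the three conclusions extends. The three answers are different.

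Our main theorem (section~\ref{s:main}) classifies the weight structures on $\ct$ whose two halves are stable under products and coproducts. They are in bijection with the $t$-structures on the category $\ct^c$ of compact objects whose heart is noetherian. No enhancement, boundedness or non degeneracy is assumed. It follows (section~\ref{s:homology}) that homology describes a weight structure if and only if the positive and the negative shifts of $\cs$ generate the two aisles of a $t$-structure on $\ct^c$ with noetherian heart. This happens in many cases where $\Mod\cs$ is not semi-simple. If we require in addition that the triangles truncate the homology, then the hypotheses of \cite{KN} become necessary.

Each of the two classes defined by homology was known to be one half of some weight structure, by Pauksztello \cite{Pauksztello} for one of them and by Bondarko \cite{Bondarko22} for the other, cf.\ also \cite{SP}, \cite{AMV} and, for non compact generators, \cite{NP}. The problem is to decide when these two weight structures coincide. The closest earlier result we know is due to Bondarko \cite{Bondarko19}, \cite{Bondarko24}. He shows that a weight structure stable under products and coproducts is adjacent to a $t$-structure which restricts to $\ct^c$, and he applies this to the weight structure of \cite{KN}. We use his theorem. What we add is that the restricted $t$-structure has a noetherian heart and determines the weight structure, and that every $t$-structure on $\ct^c$ with noetherian heart occurs. A related result of Laking \cite[Proposition~5.6]{Laking} characterizes locally noetherian cosilting hearts by $\Sigma$-pure-injectivity.

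We then fix an algebra $R$ over a field and ask which conclusions hold for \emph{all} dg algebras $A$ with $H^{<0}A=0$ and $H^0A=R$. The weight structure always exists if and only if $R$ is semi-simple. The homology can always be truncated if and only if $R$ is von Neumann regular and right hereditary. The simple modules always lift uniquely if and only if $R$ is von Neumann regular and its simple right modules are injective, as is the case for all commutative regular algebras (section~\ref{s:application}). The sufficiency of these conditions holds in any compactly generated triangulated category (section~\ref{s:regular}). The necessity of regularity comes from dg algebras without small dg modules (section~\ref{s:small}). These results complement the work of Burklund and Levy \cite{BL}, who weakened semi-simplicity in the construction of a bounded $t$-structure on $\per A$. For the existence of lifts without uniqueness, we obtain an exact criterion only when $R$ is not regular or the module is finitely presented, cf.\ Example~\ref{ex:existence}.

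\section{Terminology and notations}

Subcategories are full and closed under isomorphisms, and modules are right modules unless stated otherwise. Throughout, $\ct$ is a compactly generated triangulated category with shift functor $\Sigma$, and $\ct^c$ is its subcategory of compact objects. Thus $\ct$ has products and coproducts, Brown representability holds for $\ct$ and $\ct^{op}$, and $\ct$ is the only triangulated subcategory containing $\ct^c$ and closed under coproducts \cite{Neeman}, \cite{Krause02}. The symbols $\cx^\perp$ and ${}^\perp\cx$ denote the orthogonals in $\ct$ with respect to $\Hom$. We write $\cx*\cy$ for the class of objects $Z$ admitting a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\cx$ and $Y\in\cy$. The operation $*$ is associative.

A \emph{weight structure} \cite{Bondarko10} is a pair $(\ct^{>0},\ct^{\leq0})$ of additive subcategories such that
\begin{itemize}
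\item[w0)] both are closed under direct summands;
\item[w1)] $\Sigma^{-1}\ct^{>0}\subset\ct^{>0}$ and $\Sigma\ct^{\leq0}\subset\ct^{\leq0}$;
\item[w2)] $\Hom(\ct^{>0},\ct^{\leq0})=0$;
\item[w3)] each $X$ admits a triangle $\sigma_{>0}X\to X\to\sigma_{\leq0}X\to\Sigma\sigma_{>0}X$ with $\sigma_{>0}X\in\ct^{>0}$ and $\sigma_{\leq0}X\in\ct^{\leq0}$.
\end{itemize}
Each half is then the orthogonal of the other. We put $\ct^{\geq0}=\Sigma\ct^{>0}$ and $\ct^{<0}=\Sigma\ct^{\leq0}$. We write a $t$-structure as a pair $(\cu,\cv)$ with $\Hom(\Sigma\cu,\cv)=0$. Its heart is $\cu\cap\cv$, its homological functor is $H^0_t$, and its triangles are $\tau_{\leq0}X\to X\to\tau_{>0}X\to\Sigma\tau_{\leq0}X$ with $\tau_{\leq0}X\in\cu$ and $\tau_{>0}X\in\Sigma^{-1}\cv$. An abelian category is \emph{noetherian} if each object satisfies the ascending chain condition on subobjects.

A \emph{system of generators} is an additive subcategory $\cs\subset\ct^c$, closed under direct summands, whose shifts detect the zero object. We let $\Mod\cs$ be the category of additive functors $\cs^{op}\to\Mod\Z$ and $H^pX\in\Mod\cs$ the functor $L\mapsto\Hom(L,\Sigma^pX)$. We call $\cs$ \emph{positive} if $H^pL=0$ for all $L\in\cs$ and $p<0$. A \emph{lift} of $M\in\Mod\cs$ is an object $X$ with $H^0X\cong M$ and $H^pX=0$ for $p\neq0$. A \emph{homological truncation} of $X$ is a morphism $X\to Y$ which is invertible in $H^p$ for $p\leq0$ and such that $H^pY=0$ for $p>0$. Its cocone then has no homology in degrees $\leq0$ and the homology of $X$ in degrees $>0$.

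For a dg algebra $A$, we take $\ct=\cd A$ and let $\cs$ consist of the summands of finite sums of copies of $A$, so that $\Mod\cs\simeq\Mod H^0A$. We call $A$ \emph{positive} if $H^{<0}A=0$; we impose no condition on $H^0A$. In this case, the graded simple $H^*A$-modules are the shifts of the simple $H^0A$-modules.

We will use the following known results.

\begin{theorem}[Keller--Nicol\'as {\cite[Theorem~4.1]{KN}}]\label{thm:KN}
If $\cs$ is positive and $\Mod\cs$ is semi-simple, the classes $\{X\mid H^{\leq0}X=0\}$ and $\{X\mid H^{>0}X=0\}$ form a weight structure, and each object has a homological truncation.
\end{theorem}

\begin{theorem}[Bondarko {\cite[Theorem~0.1]{Bondarko19}}, applied to $\ct^{op}$]\label{thm:Bondarko}
If $(\ct^{>0},\ct^{\leq0})$ is a weight structure and $\ct^{>0}$ is stable under products, then $({}^\perp\ct^{>0},\ct^{\geq0})$ is a $t$-structure on $\ct$.
\end{theorem}

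\begin{theorem}[{\cite[Theorem~A.1]{AJS}}, {\cite[Theorem~1.5]{SS}}]\label{thm:SS}
For a system of generators $\cs$, there is a $t$-structure on $\ct$ whose right aisle is $\{X\mid H^{<0}X=0\}$. Its heart is a Grothendieck category, in which the objects $H^0_tL$, $L\in\cs$, are finitely presented.
\end{theorem}

We write $X_\infty$ for the Milnor colimit of a sequence $X_0\to X_1\to\cdots$. For compact $C$, we have $\Hom(C,X_\infty)=\colim\Hom(C,X_n)$, and for any $Y$, the map $\Hom(X_\infty,Y)\to\lim\Hom(X_n,Y)$ is surjective. For $\cp\subset\ct^c$, the \emph{$\cp$-tower} of $X$ is the sequence defined by $X_0=X$ and the triangles
\[
P_n\to X_n\to X_{n+1}\to\Sigma P_n ,
\]
where $P_n\to X_n$ is the sum of all morphisms from objects of a skeleton of $\cp$ to $X_n$. Its Milnor colimit lies in $\cp^\perp$. The next lemma is well known, cf.\ \cite{SP}. We include a proof which needs no enhancement.

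\begin{lemma}\label{lem:envelope}
If $\cp\subset\ct^c$ contains $0$ and is closed under extensions and direct summands, then $\ct^c\cap{}^\perp(\cp^\perp)=\cp$.
\end{lemma}

\begin{proof}
We claim that if $C$ is compact and $g:C\to X$ vanishes in the term $X_n$ of the $\cp$-tower, then $g$ factors through an object of $\cp$. This is clear for $n=0$. For $n>0$, induction shows that $C\to X_1$ factors as $C\to P'\to X_1$ with $P'\in\cp$. The composition $P'\to X_1\to\Sigma P_0$ factors through $\Sigma P''$ for a finite subsum $P''$ of $P_0$. We obtain a triangle $P''\to P\to P'\to\Sigma P''$ with $P\in\cp$, and a morphism from it to the triangle $P_0\to X\to X_1\to\Sigma P_0$. The composition $C\to P'\to\Sigma P''$ vanishes because $\Sigma P''\to\Sigma P_0$ is a section. Hence $C\to P'$ lifts to $P$. The difference between $g$ and $C\to P\to X$ vanishes in $X_1$, so it factors through a finite subsum of $P_0$. This proves the claim.

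If $C$ is compact and lies in ${}^\perp(\cp^\perp)$, its identity vanishes in the Milnor colimit of its tower, hence in some term. By the claim, $C$ lies in $\cp$. The other inclusion is clear.
\end{proof}

\section{Weight structures from noetherian hearts}\label{s:main}

\begin{theorem}\label{thm:main}
Let $\ct$ be a compactly generated triangulated category. The assignment
\[
(\cu,\cv)\longmapsto\bigl(\cu^\perp,(\Sigma^{-1}\cv)^\perp\bigr)
\]
is a bijection between
\begin{itemize}
\item[1)] the $t$-structures on $\ct^c$ whose heart is noetherian, and
\item[2)] the weight structures on $\ct$ whose two halves are stable under products and coproducts.
\end{itemize}
Its inverse sends $(\ct^{>0},\ct^{\leq0})$ to $(\ct^c\cap{}^\perp\ct^{>0},\,\ct^c\cap\ct^{\geq0})$.
\end{theorem}

The first step of the proof is the construction of \cite{KN} and \cite{Pauksztello}, and the fifth is Bondarko's. The third step was suggested by Enochs' shortening of filtrations \cite{Enochs}. The seventh adapts an argument of Chase \cite{Chase}, in the spirit of the Faith--Walker characterization of noetherian rings \cite{FW}.

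\begin{proof}
In the first four steps, $(\cu,\cv)$ is a $t$-structure on $\ct^c$ with noetherian heart $\ca$, and we put $\ct^{>0}=\cu^\perp$ and $\ct^{\leq0}=(\Sigma^{-1}\cv)^\perp$. These classes are stable under products, coproducts, extensions and Milnor colimits, and they satisfy w0) and w1). The class $\ct^{\geq0}=(\Sigma\cu)^\perp$ contains $\cv$. For $X\in\ct^{\geq0}$, the vanishing of $\Hom(\Sigma\cu,X)$ shows that the functor $\Hom(?,X)$ is left exact on $\ca$ and that
\begin{equation}\label{eq:heart}
\Hom(H^0_tU,X)\xrightarrow{\ \sim\ }\Hom(U,X)\qquad\text{for all }U\in\cu .
\end{equation}

{\em 1st step: Axiom w3) holds.} Form the $\Sigma^{-1}\cv$-tower of an object $X$. Then $X_\infty$ lies in $\ct^{\leq0}$. For $U\in\cu$, we have $\Hom(U,P_n)=0$. Hence $X_n\to X_{n+1}$ induces an injection in $\Hom(U,?)$ and a surjection in $\Hom(\Sigma U,?)$. The same is then true of $X\to X_\infty$, so its cocone lies in $\cu^\perp$.

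\smallskip
To prove w2), we fix $Y\in\cv^\perp=\ct^{<0}$. We call a morphism $X\to X'$ \emph{good} if each morphism $X\to Y$ factors through it. A morphism is good if its cocone is a coproduct of objects of $\cv$. Compositions of good morphisms are good, and for a sequence of good morphisms, $X_0\to X_\infty$ is good. We call a morphism $f$ \emph{monic} if $\Hom(D,f)$ is injective for all $D\in\ca$.

{\em 2nd step: Each $X\in\ct^{\geq0}$ admits a good morphism $X\to X'$ with $X'\in\ct^{\geq0}$ such that no composition $D\to X\to X'$ with $0\neq D\in\ca$ is monic.} Consider sets of morphisms $D_i\to X$, with $D_i$ in a skeleton of $\ca$, whose sum $\coprod D_i\to X$ is monic. By compactness, this condition can be checked on finite subsets. So Zorn's lemma yields a maximal such set. Let $W=\coprod D_i$ and form a triangle $W\to X\to X'\to\Sigma W$. The morphism $X\to X'$ is good. For $U\in\cu$, the sequence
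\[
0=\Hom(\Sigma U,X)\to\Hom(\Sigma U,X')\to\Hom(U,W)\to\Hom(U,X)
\]
is exact, and its last map is injective by \eqref{eq:heart}. Thus $X'\in\ct^{\geq0}$. If a composition $D\to X\to X'$ with $D\neq0$ were monic, then $W\oplus D\to X$ would be monic, contrary to maximality.

{\em 3rd step: Each $X\in\ct^{\geq0}$ admits a good morphism to an object of $\ct^{>0}$.} Iterate the second step to obtain good morphisms $X=X_0\to X_1\to\cdots$. We show that $X_\infty\in\ct^{>0}$. By \eqref{eq:heart}, it suffices to show that each $g:C\to X_m$ with $C\in\ca$ vanishes in some $X_n$. Write $g_n:C\to X_n$, $n\geq m$, for the compositions. Since $C$ is noetherian, there is a maximal element $N$ among the subobjects of $C$ on which some $g_n$ vanishes. This $g_n$ factors through $C/N$. Suppose that $N\neq C$. By the second step, $C/N\to X_n\to X_{n+1}$ is not monic, so it kills a non zero morphism $D\to C/N$ of $\ca$. By left exactness, it vanishes on the image $N'/N\neq0$ of that morphism. Then $g_{n+1}$ vanishes on $N'$, a contradiction. Thus $g_n=0$.

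{\em 4th step: Axiom w2) holds.} Let $X\in\ct^{\geq0}$ and choose a good morphism $X\to X'$ with $X'\in\ct^{>0}$. Let $X'\to X''$ be the first morphism of the $\Sigma^{-1}\cv$-tower of $X'$. It is good, and $X''$ lies in $\ct^{>0}*\Sigma\ct^{>0}\subset\ct^{\geq0}$. Each morphism from a compact object $C$ to $X'$ factors through $\tau_{>0}C\in\Sigma^{-1}\cv$, and therefore vanishes in $X''$. Iterating the passage from $X$ to $X''$, we obtain a sequence of good morphisms whose Milnor colimit receives no non zero morphism from a compact object. This colimit is zero. Hence $X\to0$ is good, that is, $\Hom(X,Y)=0$. We have shown that $\Hom(\ct^{\geq0},\ct^{<0})=0$.

\smallskip
From now on, $(\ct^{>0},\ct^{\leq0})$ is any weight structure as in 2). We put $\cu=\ct^c\cap{}^\perp\ct^{>0}$, $\cv=\ct^c\cap\ct^{\geq0}$ and $\cw=\ct^{\geq0}\cap\ct^{\leq0}$. The class $\cw$ is stable under products and coproducts. For $X\in\ct^{\geq0}$, the object $\sigma_{\leq0}X\in X*\ct^{\geq0}$ lies in $\cw$. It follows that $\ct=\ct^{>0}*\cw*\ct^{<0}$.

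{\em 5th step: The pair $(\cu,\cv)$ is a $t$-structure on $\ct^c$.} We have to show that the truncation $\tau_{>0}C$ of a compact object $C$ for the $t$-structure of Theorem~\ref{thm:Bondarko} is compact. A morphism $\tau_{>0}C\to\coprod X_i$ lifts to $\coprod\sigma_{>0}X_i$, because $\coprod\sigma_{\leq0}X_i$ lies in $\ct^{\leq0}$. On $\ct^{>0}$, the functor $\Hom(\tau_{>0}C,?)$ agrees with $\Hom(C,?)$. So the lift factors through a finite subsum.

{\em 6th step: There is a set $\cw_0\subset\cw$ such that each object of $\cw$ is a summand of a coproduct of objects of $\cw_0$.} Since $\ct^c$ is essentially small, there is a set $\cw_0\subset\cw$ with $\ct^c\subset\ct^{>0}*\cw_0*\ct^{<0}$. Let $\cw_1$ be the class of coproducts of objects of $\cw_0$, and put $\ce=\ct^{>0}*\cw_1*\ct^{<0}$. This class is closed under coproducts. If $\Hom(\cy,\Sigma\cx)=0$, then $\cx*\cy$ consists of direct sums and is contained in $\cy*\cx$. This applies when $(\cx,\cy)$ is one of
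\[
(\ct^{<0},\ct^{>0}),\quad(\cw_1,\ct^{>0}),\quad(\ct^{<0},\cw_1),\quad(\cw_1,\cw_1),
\]
and it shows that $\ce*\ce\subset\ce$. Therefore the objects all of whose shifts lie in $\ce$ form a triangulated subcategory closed under coproducts and containing $\ct^c$. Hence $\ce=\ct$.

For $Z\in\cw$, we thus have triangles $X_+\to Z\to Z'\to\Sigma X_+$ and $W\to Z'\to X_-\to\Sigma W$ with $X_+\in\ct^{>0}$, $W\in\cw_1$ and $X_-\in\ct^{<0}$. By w2), the morphism $Z\to Z'$ is a section and factors through $W$. So $Z$ is a summand of $W$.

{\em 7th step: The heart $\ca=\cu\cap\cv$ is noetherian.} Suppose that $C_1\subsetneq C_2\subsetneq\cdots$ are subobjects of $C\in\ca$. Let $G_n(X)\subset\Hom(C,X)$ be the group of morphisms vanishing on $C_n$, and put $G_\infty=\bigcap G_n$. These form a decreasing chain of subfunctors of $\Hom(C,?)$. A morphism to a product or a coproduct lies in $G_n$ if and only if all its components do. Choose an infinite cardinal $\lambda$ bounding the cardinalities of the groups $\Hom(C,W)$, $W\in\cw_0$.

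Since $\Hom(\ca,\ct^{>0})=0$, the composition $C\to C/C_n\to\sigma_{\leq0}(C/C_n)$ lies in $G_n$ but not in $G_{n+1}$. Hence there is a product $W_n\in\cw$ of copies of $\sigma_{\leq0}(C/C_n)$ such that $G_n(W_n)/G_\infty(W_n)$ has cardinality $>\lambda$. By the sixth step, there is a section
\[
f=(f_j):Z=\prod_nW_n\longrightarrow\coprod_{j\in J}Z_j,\qquad Z_j\in\cw_0 .
\]
We view $G_n(W_n)$ as a subgroup of $G_n(Z)$. For each $n$ and each finite $J_0\subset J$, the map
\[
G_n(W_n)/G_\infty(W_n)\to\prod_{j\in J_0}\Hom(C,Z_j)/G_\infty(Z_j)
\]
has a non zero kernel, by cardinality. Since $f$ is a section, it follows that there are $x\in G_n(W_n)$ and $j\notin J_0$ with $f_jx\notin G_\infty(Z_j)$. Moreover, for each $x:C\to Z$, only finitely many $f_jx$ are non zero. We can therefore choose recursively integers $n_1<n_2<\cdots$, elements $x_i\in G_{n_i}(W_{n_i})$ and indices $j_i$ such that
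\[
f_{j_i}x_l=0\ \text{ for }l<i\qquad\text{and}\qquad f_{j_i}x_i\notin G_{n_{i+1}}(Z_{j_i}).
\]
The $j_i$ are pairwise distinct. Let $x:C\to Z$ have the component $x_i$ in $W_{n_i}$ and all other components zero. Then $x-x_1-\dots-x_i$ lies in $G_{n_{i+1}}(Z)$. So $f_{j_i}x$ is congruent to $f_{j_i}x_i$ modulo $G_{n_{i+1}}(Z_{j_i})$, and it is non zero for every $i$. This contradicts the compactness of $C$.

{\em 8th step: the bijection.} By the first four steps, $(\cu^\perp,(\Sigma^{-1}\cv)^\perp)$ is a weight structure. Its halves contain $\ct^{>0}$ and $\ct^{\leq0}$ respectively. Since each half of a weight structure is the orthogonal of the other, the two weight structures coincide. Conversely, any $t$-structure $(\cu,\cv)$ on $\ct^c$ satisfies $\cv=\ct^c\cap(\Sigma\cu)^\perp$ and is determined by $\cv$. So it is recovered from the associated weight structure.
\end{proof}

\section{Weight structures described by homology}\label{s:homology}

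Let $\susp\cs$ (resp.\ $\cosusp\cs$) be the closure of $\cs$ under extensions, direct summands and $\Sigma$ (resp.\ $\Sigma^{-1}$).

\begin{theorem}\label{thm:homology}
Let $\cs$ be any system of generators of $\ct$. Put
\[
\ct^{>0}=\{X\mid H^pX=0\text{ for }p\leq0\},\qquad\ct^{\leq0}=\{X\mid H^pX=0\text{ for }p>0\}.
\]
\begin{itemize}
\item[1)] The pair $(\ct^{>0},\ct^{\leq0})$ is a weight structure if and only if $(\susp\cs,\cosusp\cs)$ is a $t$-structure on $\ct^c$ with noetherian heart. In this case, $\cs$ is positive.
\item[2)] Suppose that these conditions hold. Then each object has a homological truncation if and only if $\Mod\cs$ is semi-simple.
\end{itemize}
\end{theorem}

\begin{proof}
1) We have $\ct^{>0}=(\susp\cs)^\perp$ and $\ct^{\leq0}=(\Sigma^{-1}\cosusp\cs)^\perp$. So the condition is sufficient by Theorem~\ref{thm:main}. Conversely, if the pair is a weight structure, it corresponds to a $t$-structure $(\cu,\cv)$ with noetherian heart, where
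\[
\cu=\ct^c\cap{}^\perp\bigl((\susp\cs)^\perp\bigr),\qquad
\cv=\ct^c\cap{}^\perp\ct^{<0}=\ct^c\cap{}^\perp\bigl((\cosusp\cs)^\perp\bigr).
\]
By Lemma~\ref{lem:envelope}, we have $\cu=\susp\cs$ and $\cv=\cosusp\cs$. Finally, $\cs$ lies in the heart $\ca$, so it is positive.

2) The condition is sufficient by Theorem~\ref{thm:KN}. Conversely, let $i:N\to L$ be a monomorphism of $\ca$ with $L\in\cs$, and let $u:N\to Y$ be a homological truncation. Since $\Sigma^{-1}(L/N)$ lies in $\ct^{>0}$, we have $u=vi$ for some $v:L\to Y$. Since $H^0u$ is surjective, we have $v=uq$ for some $q:L\to N$. Then $u(qi-1)=0$, so $qi-1$ factors through the cocone of $u$, which lies in $\ct^{>0}$. As $\Hom(\ca,\ct^{>0})=0$, we get $qi=1$.

Thus each subobject of the noetherian object $L$ is a summand, and $L$ is a finite sum of simple objects of $\ca$. These lie in $\cs$. By Schur's lemma, $\Mod\cs$ is a product of module categories over division rings.
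\end{proof}

\begin{example}
Suppose that $\ct^c$ has a bounded $t$-structure whose heart $\ca$ is noetherian and equals the closure of $\cs$ under extensions and direct summands. Then the conditions of part 1) hold. For instance, let $\Lambda$ be a right noetherian ring and $\ct$ the homotopy category $K(\Inj\Lambda)$. Its compact objects form the bounded derived category of the finitely generated modules \cite{Krause05}, and we may take for $\cs$ the category of these modules.

For an example with one generator, let $k$ be a field, $\ct$ the localizing subcategory of $\cd(k[x])$ generated by $k[x]/(x)$, and $M_i=k[x]/(x^i)$. The exact sequences
\[
0\to M_i\to M_{i-1}\oplus M_{i+1}\to M_i\to0
\]
show that for each $n\geq1$, the closure of $M_n$ under extensions and summands contains all the $M_i$. Hence homology describes a weight structure on $\cd A\simeq\ct$ for $A=\REnd(M_n)$, although $H^0A=k[x]/(x^n)$ is not semi-simple for $n\geq2$.
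\end{example}

\begin{nonexample}\label{nonex}
Let $A=R$ be an ordinary ring. For modules $M$ and $N$, axiom w2) requires that $\Ext^1_R(N,M)=\Hom(\Sigma^{-1}N,M)$ vanish. So homology describes a weight structure only if $R$ is semi-simple. If $R$ is von Neumann regular, then $(\susp\cs,\cosusp\cs)$ is a $t$-structure on $\per R$, whose heart consists of the finitely generated projective modules. Thus the noetherian condition cannot be omitted.
\end{nonexample}

\section{Lifting modules in the regular case}\label{s:regular}

We call $\cs$ \emph{regular} if each finitely presented $\cs$-module is projective. Each module is then a direct limit of representable ones, and in particular flat. For a dg algebra $A$, the condition means that $H^0A$ is von Neumann regular: we have $r\in r(H^0A)r$ for each $r\in H^0A$.

\begin{theorem}\label{thm:regular}
Let $\cs$ be a positive and regular system of generators of $\ct$. Then we have:
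\begin{itemize}
\item[1)] Each injective $\cs$-module $M$ has a lift $\widetilde M$, unique up to isomorphism. If $H^{<0}Y=0$, the map $\Hom(Y,\widetilde M)\to\Hom(H^0Y,M)$ is surjective.
\item[2)] Each $\cs$-module of injective dimension $\leq1$ has a lift.
\item[3)] If $\Mod\cs$ is hereditary, each object of $\ct$ has a homological truncation.
\end{itemize}
\end{theorem}

In part 1), we use the familiar lifting of injective objects of a heart by Brown representability, as in \cite{AMV}. The end of the proof of part 3) follows \cite{DGI} and \cite{KN}.

\begin{proof}
1) Let $\ch$ be the heart of the $t$-structure of Theorem~\ref{thm:SS}. Both aisles are stable under coproducts, so $H^0_t$ preserves coproducts. By positivity, $\cs$ lies in $\ch$. The restriction $G:\ch\to\Mod\cs$ of $H^0$ is left exact and preserves direct limits. It detects the zero object, because an object $K\in\ch$ with $GK=0$ has $H^{\leq0}K=0$ and is therefore orthogonal to itself. Its left adjoint $F$ is the colimit preserving extension of the inclusion $\cs\subset\ch$.

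{\em 1st step: The unit $M\to GFM$ is invertible and the counit $FGK\to K$ is a monomorphism.} The first claim holds for representable modules, hence for their direct limits, which are all the modules. It follows that $G$ sends the counit to an isomorphism. So $G$ kills the kernel of the counit, and this kernel vanishes.

{\em 2nd step: If $M$ is injective and $FM\to E$ is an injective envelope in $\ch$, then $M\cong GE$.} The monomorphism $M\cong GFM\to GE$ splits, say $GE=M\oplus M'$. By the first step, $FM\oplus FM'=FGE$ is a subobject of $E$. As $FM$ is essential in $E$, we have $FM'=0$ and so $M'\cong GFM'=0$.

{\em 3rd step: the lift.} Let $\widetilde M$ represent the cohomological functor $\Hom_\ch(H^0_t(?),E)$. Evaluating on the shifts of the objects of $\cs$, we find that $H^0\widetilde M=GE\cong M$ and $H^p\widetilde M=0$ for $p\neq0$. If $H^{<0}Y=0$, then $H^0Y=GK$ for $K=H^0_tY$, and the map in the statement identifies with
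\[
\Hom(K,E)\to\Hom(FGK,E)=\Hom(GK,GE).
\]
It is surjective by the first step. If $Y$ is another lift of $M$, we obtain a morphism $Y\to\widetilde M$ invertible in all $H^p$, hence an isomorphism.

2) Let $0\to M\to I^0\to I^1\to0$ be an injective resolution. By 1), the surjection $I^0\to I^1$ is induced by a morphism $\widetilde{I^0}\to\widetilde{I^1}$. Its cocone is a lift of $M$.

3) If $P$ is a summand of a coproduct of objects of $\cs$, then compactness gives natural isomorphisms
\[
\Hom(P,X)=\Hom(H^0P,H^0X),\qquad(H^1P)(L)=H^0P\otimes_\cs\Hom(L,\Sigma\,?)\quad(L\in\cs).
\]
Each projective module is of the form $H^0P$ for such a $P$. Given a module $M$, choose $P_1\to P_0$ inducing a projective resolution $0\to H^0P_1\to H^0P_0\to M\to0$, and let $V(M)$ be its cone. Since $M$ is flat, the map $H^1P_1\to H^1P_0$ is injective. Hence $H^{<0}V(M)=0$ and $H^0V(M)=M$. Moreover, each morphism $M\to H^0X$ is induced by a morphism $V(M)\to X$, since the corresponding $P_0\to X$ vanishes on $P_1$.

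For any $X$, we thus obtain a morphism
\[
V=\coprod_{m>0}\Sigma^{-m}V(H^mX)\longrightarrow X
\]
which is surjective in $H^p$ for $p>0$ and bijective in $H^1$, and we have $H^{\leq0}V=0$. If $X'$ is its cone, then $X\to X'$ is bijective in $H^p$ for $p\leq0$ and zero in $H^p$ for $p>0$. Iterating and passing to the Milnor colimit, we get a homological truncation of $X$.
\end{proof}

\section{Positive dg algebras without small modules}\label{s:small}

In the rest of the paper, $k$ is a field and $R$ a non zero $k$-algebra. A \emph{positive extension} of $R$ is a positive dg $k$-algebra $A$ together with an isomorphism of $k$-algebras $H^0A\cong R$.

\begin{theorem}\label{thm:small}
Suppose that $R$ is not von Neumann regular, and let $\kappa$ be a cardinal. There is a positive extension $A$ of $R$, concentrated in degrees $0$ and $1$, such that
\[
\dim_kH^*X\geq\kappa\qquad\text{for each non zero object }X\text{ of }\cd A.
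\]
If $\dim_kR$ and $\kappa$ are finite, we can choose $A$ finite-dimensional.
\end{theorem}

We will realize $R$ as the endomorphism algebra of a quiver representation, a technique which goes back to Brenner \cite{Brenner}. The point is to control, at the same time, the kernel and the cokernel of one endomorphism.

\begin{proof}
Choose $r\in R$ with $r\notin rRr$. After enlarging $\kappa$, we may assume either that $\dim R$ and $\kappa$ are finite and $\kappa\geq1$, or that $\kappa$ is infinite and $\kappa\geq\dim R$. Let $I$ be a set of cardinality $\kappa$. Consider the left $R$-modules
\[
P_1=R\oplus\bigoplus_{i\in I}Rr,\qquad P_2=R\oplus\bigoplus_{i\in I}R/Rr
\]
and the following $R$-linear maps $P_1\to P_2$, each of which is zero on the summands not mentioned:
\begin{itemize}
\item[-] the right multiplication $a_s:R\to R$, for $s$ in a $k$-basis of $R$ containing $1$;
\item[-] the inclusion $b_i$ of the $i$th copy of $Rr$ into $R$, for $i\in I$;
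\item[-] the projection $c_i$ of $R$ onto the $i$th copy of $R/Rr$, for $i\in I$.
\end{itemize}
They define a $k$-linear representation $P$ of a quiver with vertices $1$ and $2$, all of whose arrows go from $1$ to $2$. The category $\Rep$ of all representations of this quiver is hereditary. For $v=1,2$, let $Z_v$ be the representation with $k^{(I)}$ at the vertex $v$ and $0$ at the other vertex.

{\em 1st step: Left multiplication gives an isomorphism $R\to\End(P)$.} It is an injective morphism of algebras. Let $(f_1,f_2)$ be an endomorphism of $P$, and let $t\in R$ be the first component of $f_1(1)$. The relations $f_2a_s=a_sf_1$ give $f_2(s)=ts$. After subtracting $t$, we may thus assume that $f_2$ vanishes on the summand $R$. Then $a_1f_1=0$ and $b_if_1=0$ for all $i$, so $f_1=0$. Since the images of the arrows span $P_2$, we also have $f_2=0$.

{\em 2nd step: The kernel $K$ of $r:P\to P$ has $Z_2$ as a summand, and its cokernel $Q$ has $Z_1$ as a summand.} Put $J=\{y\in R\mid ry=0\}$. The images of $K_1$ under the arrows lie in the subspace
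\[
R\oplus\bigoplus_{i\in I}(J+Rr)/Rr
\]
of $P_2$. The classes of $1$ in the copies of $R/Rr$ belong to $K_2$. They are linearly independent modulo this subspace, since an equation $1=y+zr$ with $ry=0$ would give $r=rzr$. Their span therefore has a complement in $K_2$ containing the images of all arrows, and it defines a summand $Z_2$ of $K$.

Next, the elements $r$ of the copies of $Rr$ are linearly independent in $Q_1=P_1/rP_1$, because $r\notin rRr$. Each arrow sends them to $0$ or to $r\in rP_2$. So their span in $Q_1$ is killed by all arrows, and it defines a summand $Z_1$ of $Q$.

{\em 3rd step: the dg algebra.} For a representation $Y$, let $\Phi Y$ be the complex
\[
\Hom_k(P_1,Y_1)\times\Hom_k(P_2,Y_2)\longrightarrow\prod_{a}\Hom_k(P_1,Y_2),\qquad(f_1,f_2)\mapsto(af_1-f_2a)_a ,
\]
in degrees $0$ and $1$, where $a$ runs through the arrows. Composition of linear maps makes $A=\Phi P$ a dg algebra, in which the product of two elements of degree $1$ is zero, and it makes $\Phi Y$ a dg $A$-module. By the first step, $A$ is a positive extension of $R$. It is finite-dimensional in the finite case. The functor $\Phi$ is exact, so taking total complexes gives a $k$-linear triangle functor $\Phi:\cd^b(\Rep)\to\cd A$.

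Since $\Rep$ is hereditary, the cone over $r:P\to P$ is isomorphic to $\Sigma K\oplus Q$. By the second step, $\Phi Z_1$ and $\Sigma\Phi Z_2$ are summands of the cone $C$ over $r:A\to A$. On the other hand, by our choice of $\kappa$, the representation $P$ is an extension of summands of finite sums of copies of $Z_1$ and $Z_2$. So $A$ lies in the thick subcategory generated by $\Phi Z_1$ and $\Phi Z_2$.

{\em 4th step: the estimate.} Let $X\neq0$ in $\cd A$. By the third step, there are $v$ and $p$ such that $V=\Hom(\Phi Z_v,\Sigma^pX)$ is non zero. This space is a unital right module over $\End(Z_v)=\End_k(k^{(I)})$, and we claim that $\dim V\geq\kappa$. This is clear for finite $\kappa$. For infinite $\kappa$, an isomorphism $k^{(I)}\cong\bigoplus_Ik^{(I)}$ gives endomorphisms $u_i$, $w_i$, $i\in I$, with $w_iu_j=\delta_{ij}$. Then for $0\neq x\in V$, the elements $xw_i$ are linearly independent.

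Finally, $V$ is a summand of $\Hom(C,\Sigma^qX)$ for some $q$. The dimension of this space is at most $\dim H^{q-1}X+\dim H^qX$.
\end{proof}

\section{Application to simple dg modules}\label{s:application}

\begin{theorem}\label{thm:modules}
Let $R$ be an algebra over a field $k$ and $M$ a non zero $R$-module.
\begin{itemize}
\item[1)] If $M$ has a lift over each positive extension of $R$, then $R$ is von Neumann regular.
\item[2)] The module $M$ has exactly one lift, up to isomorphism, over each positive extension of $R$ if and only if $R$ is von Neumann regular and $M$ is injective.
\item[3)] If $M$ is finitely presented, it has a lift over each positive extension of $R$ if and only if $R$ is von Neumann regular and $M$ has injective dimension $\leq1$.
\end{itemize}
\end{theorem}

\begin{proof}
1) Apply Theorem~\ref{thm:small} with $\kappa>\dim M$.

2) The conditions are sufficient by Theorem~\ref{thm:regular}, and regularity is necessary by 1). Suppose that $M$ is not injective and choose a non split exact sequence $0\to M\to E\to N\to0$. Let $A$ be the graded algebra with $A^0=R$, with $A^1$ the bimodule $R\otimes_kN$ and with no other components. We endow it with the zero differential. For each linear form $\lambda:E\to k$, the complex $X_\lambda=(E\to N)$ in degrees $0$ and $1$ becomes a dg $A$-module via
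\[
e\cdot(s\otimes n)=\lambda(es)\,n,\qquad e\in E,\ s\in R,\ n\in N.
\]
Each $X_\lambda$ is a lift of $M$.

For any dg $A$-module $X$, the rule $x\otimes n\mapsto x\cdot(1\otimes n)$ defines a morphism
\[
\mu_X:X\otimes_k\Sigma^{-1}N\to X
\]
of complexes of $R$-modules, where $R$ acts on the source through $N$. It is natural in $X$, and both sides preserve quasi-isomorphisms. So the vanishing of $\mu_X$ in $\cd R$ only depends on the isomorphism class of $X$ in $\cd A$. For $X=X_0$, we have $\mu_X=0$. Now choose $m\in M$ and $\lambda$ with $\lambda(m)=1$. For $X=X_\lambda$, the restriction of $\mu_X$ to $m\otimes\Sigma^{-1}N$ is the inclusion $\Sigma^{-1}N\to X$. Up to sign, it represents the class of our sequence in $\Hom(\Sigma^{-1}N,M)=\Ext^1_R(N,M)$, which is non zero. Thus $X_0$ and $X_\lambda$ are not isomorphic.

3) The conditions are sufficient by Theorem~\ref{thm:regular}. Conversely, $R$ is regular by 1), so $M$ is finitely generated projective. Let $A=\Phi P$ be constructed as in section~\ref{s:small}, but with $I$ empty, so that $P_1=P_2=R$ and the only arrows are the $a_s$. It is a positive extension of $R$, and left multiplication gives a morphism of dg algebras $R\to A$. As right $R$-modules, $A^0$ and $A^1$ are products of copies of the injective module $\Hom_k({}_RR,R)$. Hence $M\otimes_RA$ is a complex of injective $R$-modules in degrees $0$ and $1$.

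Let $X$ be a lift of $M$ over $A$. Since $M$ is projective, there is an $R$-linear quasi-isomorphism $M\to X$, and it factors through $M\to M\otimes_RA$. Thus $M$ is a summand of $M\otimes_RA$ in $\cd R$. It follows that $\Ext^2_R(?,M)=0$.
\end{proof}

\begin{corollary}\label{cor:rings}
Let $R$ be a non zero algebra over a field.
\begin{itemize}
\item[1)] Homology describes a weight structure on $\cd A$ for each positive extension $A$ of $R$ if and only if $R$ is semi-simple.
\item[2)] Each dg module over each positive extension of $R$ has a homological truncation if and only if $R$ is von Neumann regular and right hereditary.
\item[3)] For each positive extension $A$ of $R$, each graded simple $H^*A$-module is the homology of a dg module which is unique up to isomorphism in $\cd A$, if and only if $R$ is von Neumann regular and each simple $R$-module is injective.
\end{itemize}
\end{corollary}

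\begin{proof}
Part 1) follows from Theorem~\ref{thm:KN} and Non-example~\ref{nonex}, and part 3) from Theorem~\ref{thm:modules}. In part 2), the conditions are sufficient by Theorem~\ref{thm:regular}. Conversely, a homological truncation of $A$ is a lift of $R$, so $R$ is regular by Theorem~\ref{thm:modules}.

Now take $A=R$. Complete a class in $\Ext^2_R(N,M)$ to a triangle $M\to X\to\Sigma^{-1}N\to\Sigma M$. If $X\to Y$ is a homological truncation, the composition $M\to X\to Y$ is invertible. So the triangle splits and the class vanishes.
\end{proof}

By a theorem of Kaplansky \cite{RZ}, the simple modules over a commutative von Neumann regular ring are injective. So part 3) applies to all commutative regular algebras. For a finite-dimensional algebra which is not semi-simple, on the contrary, Theorem~\ref{thm:small} provides a finite-dimensional positive extension over which no simple module has a lift.

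\begin{example}\label{ex:existence}
Let $R_0=k^{\N}$. This algebra is regular and self-injective but not semi-simple, so it is not hereditary \cite{Osofsky}. Choose a faithful $R_0$-module $N$ of injective dimension $\geq2$.

Let $R$ be the algebra of right operators on $N$ spanned by $R_0$ and the operators of finite rank. The latter form a regular ideal with regular quotient, so $R$ is regular. The $R$-module $N$ is simple and projective. As $R$ is flat over $R_0$, restriction to $R_0$ preserves injectives, so $N$ has injective dimension $\geq2$ over $R$. By Theorem~\ref{thm:modules}, it has no lift over some positive extension of $R$. Thus regularity alone does not ensure that simple modules lift.

On the other hand, every $R_0$-module $M$ lifts over every positive extension $A$ of $R_0$. Indeed, the factors of $R_0=k^\N$ are injective modules and have lifts $X_i$. The product $X=\prod X_i$ is a dg $R_0$-$A$-bimodule with homology $R_0$, and $M\otimes_{R_0}X$ is a lift of $M$. Taking $M=N$, we see that finite presentation cannot be omitted in part 3) of Theorem~\ref{thm:modules}. We do not have a homological criterion for an arbitrary module over a regular algebra to lift over all positive extensions.
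\end{example}

\begin{remark}
The ground field cannot be replaced by $\Z$ in Theorem~\ref{thm:modules}. If $A$ is a positive dg ring with $H^0A=\Z$, the lifts of $\Q$ over $A$ are its lifts over $A\otimes\Q$, and there is exactly one by Theorem~\ref{thm:regular}. The results of sections~\ref{s:main} to~\ref{s:regular} need no ground field.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJS}
L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez and M.~J. Souto Salorio.
Construction of $t$-structures and equivalences of derived categories.
{\em Trans. Amer. Math. Soc.}, 355:2523--2543, 2003.

\bibitem{AMV}
L.~Angeleri H\"ugel, F.~Marks and J.~Vit\'oria.
Torsion pairs in silting theory.
{\em Pacific J. Math.}, 291:257--278, 2017.

\bibitem{Bondarko10}
M.~V. Bondarko.
Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general).
{\em J. K-Theory}, 6:387--504, 2010.

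\bibitem{Bondarko19}
M.~V. Bondarko.
From weight structures to (orthogonal) $t$-structures and back.
arXiv:1907.03686.

\bibitem{Bondarko22}
M.~V. Bondarko.
On perfectly generated weight structures and adjacent $t$-structures.
arXiv:1909.12819.

\bibitem{Bondarko24}
M.~V. Bondarko.
On $t$-structures adjacent and orthogonal to weight structures.
arXiv:2403.07855.

\bibitem{Brenner}
S.~Brenner.
Endomorphism algebras of vector spaces with distinguished sets of subspaces.
{\em J. Algebra}, 6:100--114, 1967.

\bibitem{BL}
R.~Burklund and I.~Levy.
On the $K$-theory of regular coconnective rings.
arXiv:2112.14723.

\bibitem{Chase}
S.~U. Chase.
Direct products of modules.
{\em Trans. Amer. Math. Soc.}, 97:457--473, 1960.

\bibitem{DGI}
W.~G. Dwyer, J.~P.~C. Greenlees and S.~Iyengar.
Duality in algebra and topology.
{\em Adv. Math.}, 200:357--402, 2006.

\bibitem{Enochs}
E.~E. Enochs.
Shortening filtrations.
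{\em Sci. China Math.}, 55:687--693, 2012.

\bibitem{FW}
C.~Faith and E.~A. Walker.
Direct-sum representations of injective modules.
{\em J. Algebra}, 5:203--221, 1967.

\bibitem{KN}
B.~Keller and P.~Nicol\'as.
Weight structures and simple dg modules for positive dg algebras.
{\em Int. Math. Res. Not.}, 2013(5):1028--1078. Numbering as in arXiv:1009.5904.

\bibitem{Krause02}
H.~Krause.
A Brown representability theorem via coherent functors.
{\em Topology}, 41:853--861, 2002.

\bibitem{Krause05}
H.~Krause.
The stable derived category of a noetherian scheme.
{\em Compos. Math.}, 141:1128--1162, 2005.

\bibitem{Laking}
R.~Laking.
Purity in compactly generated derivators and $t$-structures with Grothendieck hearts.
arXiv:1804.01326.

\bibitem{Neeman}
A.~Neeman.
{\em Triangulated categories}.
Annals of Mathematics Studies 148, Princeton University Press, 2001.

\bibitem{NP}
T.~Nikolaus and P.~P\"utzst\"uck.
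Unbounded weight structures: (re)construction and completion.
arXiv:2605.00783.

\bibitem{Osofsky}
B.~L. Osofsky.
Noninjective cyclic modules.
{\em Proc. Amer. Math. Soc.}, 19:1383--1384, 1968.

\bibitem{Pauksztello}
D.~Pauksztello.
A note on compactly generated co-$t$-structures.
{\em Comm. Algebra}, 40:386--394, 2012.

\bibitem{RZ}
A.~Rosenberg and D.~Zelinsky.
Finiteness of the injective hull.
{\em Math. Z.}, 70:372--380, 1959.

\bibitem{SS}
M.~Saor\'in and J.~\v{S}\v{t}ov\'i\v{c}ek.
$t$-structures with Grothendieck hearts via functor categories.
{\em Selecta Math.}, 29, 2023. Numbering as in arXiv:2003.01401.

\bibitem{SP}
J.~\v{S}\v{t}ov\'i\v{c}ek and D.~Posp\'i\v{s}il.
On compactly generated torsion pairs and the classification of co-$t$-structures for commutative noetherian rings.
{\em Trans. Amer. Math. Soc.}, 368:6325--6361, 2016.

\end{thebibliography}
\end{document}
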